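\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\twT}{\widetilde{\T}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A Short Proof that the Hecke Algebra has Large Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$ and a level $N$. In answer to a question of Serre, Calegari and Emerton showed that, for large $k$, the index of the weight $k$ new Hecke algebra in its normalisation has $p$-adic valuation at least a constant times $k$. We deduce this by a counting argument from the formula for Hecke operators on group cocycles. The same argument gives their uniform congruence theorem for all Fourier coefficients, and improves the lower bound from $k$ to $k^{4/3}$.
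\end{abstract}

\section{Introduction}

Let $p$ be a prime, and let $f_1,\ldots,f_d$ be the normalised newforms of weight $k$ on $\Gamma_1(N)$. The level $N$ is fixed, and may be divisible by $p$. After choosing an embedding $\Qbar\hookrightarrow\Qbar_p$, we may identify the Hecke operator $T_n$ with the vector
$$(a_n(f_1),\ldots,a_n(f_d))\in\Zbar_p^{\,d}.$$
These vectors, for all $n\geq1$, generate a reduced $\Z_p$-algebra $\T_k(N)^{\new}$, which is free of rank $d$ over $\Z_p$. We are concerned with how far it is from being integrally closed.

When $k$ is large, many of the $f_i$ are congruent modulo the maximal ideal $\mathfrak p$ of $\Zbar_p$. This does not settle the matter, because such congruences could in principle all come from ramification in the coefficient fields. Nevertheless Jochnowitz \cite{Joch} proved that the $p$-part of the index of the Hecke ring tends to infinity with $k$, and Calegari and Emerton \cite{CE} proved that its valuation grows at least linearly.

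This paper gives a short proof of the latter theorem. Apart from the basic theory of newforms and the dimension formula, it uses only the Eichler--Shimura embedding of cusp forms into group cohomology.

\section{Results}

Write $d_k$ for the number of newforms of weight $k$ and level $N$, and $I_k(N)^{\new}$ for the index of $\T_k(N)^{\new}$ in its normalisation. If $N\leq2$ there are no forms of odd weight, so in that case $k$ is always understood to be even. The group $\Gamma=\Gamma_1(N)$ has finite index in $\SL_2(\Z)$, and is therefore finitely generated. We fix generators $\gamma_1,\ldots,\gamma_r$.

\begin{theorem}\label{thm:index}
For all $k\geq2$ and $m\geq1$,
$$\ord_p I_k(N)^{\new}\ \geq\ m\,(d_k-r^2p^{4m}).$$
Consequently $\frac1k\ord_p I_k(N)^{\new}\to\infty$ as $k\to\infty$.
\end{theorem}

The theorem of Calegari and Emerton \cite[Thm.~2.1]{CE}, which answers a question of Serre recorded in \cite{Joch}, says that this ratio has positive lower limit. The case $m=1$ suffices for that.

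Their proof first obtains congruences for the coefficients of index prime to $p$, from the cohomology of a modular curve with full level $p$ structure. It then studies the Hecke algebra one maximal ideal at a time. The operator $T_p$ is controlled by Coleman's theory of $p$-adic families, and the number of maximal ideals by the finiteness theorem of Serre, Tate and Jochnowitz. We replace all of these steps with the following statement. An \emph{eigenform} will mean a normalised cuspidal eigenform on $\Gamma_1(N)$ for all the $T_n$, not necessarily new.

\begin{theorem}\label{thm:finite}
Let $q$ be a power of $p$, and let $f$ run over the eigenforms of all weights $k\geq2$. The subring $A_q$ of $\prod_f\Zbar_p/q\Zbar_p$ generated by the elements $(a_n(f))_f$, for $n\geq1$, is finite, of order at most $q^{r^2q^4}$.
\end{theorem}

The reason is that the Hecke operators are built out of $2\times2$ integer matrices by a recipe which does not involve the weight, and there are only $q^4$ such matrices modulo $q$. Singular matrices are counted along with the others, so $T_p$ needs no separate treatment.

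The closest results we know are those of Kiming, Rustom and Wiese \cite{KRW}, who assume $p\nmid N$. Following a sketch of Calegari which builds on \cite{CE}, they use group cohomology to prove a finiteness statement of this type for the operators prime to $p$. From it they obtain a weight bound for eigenforms modulo $p^m$, which for $p\geq5$ they extend to all coefficients by means of the $\theta$ operator. What we add is a direct proof for all $p$, $N$ and $n$ at once, and the observation that Theorem~\ref{thm:index} follows by counting.

We also recover the congruence theorem \cite[Thm.~2.2]{CE}, without its hypothesis that $n$ be prime to $p$.

\begin{cor}\label{cor:cong}
There is a rational $\kappa=\kappa(N,p)>0$ such that, for any eigenforms $f$ and $g$ of any weights, and any $n\geq1$,
$$a_n(f)\equiv a_n(g) \bmod \mathfrak p\quad\Longrightarrow\quad a_n(f)\equiv a_n(g)\bmod p^{\kappa}\Zbar_p.$$
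\end{cor}

A less wasteful count, carried out in Section~\ref{sec:sym}, gains a power of $k$. We are not aware of an earlier superlinear bound.

\begin{theorem}\label{thm:power}
There is a constant $c=c(N,p)>0$ such that $\ord_p I_k(N)^{\new}\geq c\,k^{4/3}$ for all sufficiently large $k$.
\end{theorem}

\section{Hecke operators modulo powers of $p$}

To show that the index is large, we need many Hecke operators $T$ for which $T/q$ is integral. An operator is integral as soon as it preserves some lattice. As in the work of Hatada \cite{Hatada} and in \cite{CE}, the lattice will come from periods. We use the lattice of cocycles itself, on which the Hecke operators are given by an explicit formula. They need not commute there, but this does no harm.

We recall the classical facts that we need. For $k\geq2$, let $V_k$ be the group of homogeneous polynomials of degree $k-2$ in $\Z[X,Y]$. The multiplicative monoid $M_2(\Z)$ acts on it on the left, by $(\alpha P)(X,Y)=P((X,Y)\alpha)$. A \emph{cocycle} is a map $c$ from $\Gamma$ to $V_k$, or to $V_k\otimes\C$, such that
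\begin{equation}\label{eq:cocycle}
c(\gamma\delta)=c(\gamma)+\gamma\,c(\delta),\qquad\text{and hence}\qquad c(\gamma^{-1})=-\gamma^{-1}c(\gamma).
\end{equation}
For each $n\geq1$ fix a decomposition into finitely many cosets
$$\left\{\alpha\in M_2(\Z)\ :\ \det\alpha=n,\ \ \alpha\equiv\begin{pmatrix}1&*\\0&*\end{pmatrix}\bmod N\right\}=\coprod_i\Gamma\alpha_i.$$
For $\gamma\in\Gamma$, define the index $i\gamma$ by $\Gamma\alpha_i\gamma=\Gamma\alpha_{i\gamma}$. Write $\alpha_i^{\iota}=n\alpha_i^{-1}\in M_2(\Z)$, and put
\begin{equation}\label{eq:hecke}
(T_nc)(\gamma)=\sum_i\alpha_i^{\iota}\,c(\alpha_i\gamma\alpha_{i\gamma}^{-1}).
\end{equation}
This operator preserves cocycles and coboundaries. By Eichler--Shimura theory, the map
\begin{equation}\label{eq:ES}
S_k(\Gamma,\C)\longrightarrow H^1(\Gamma,V_k\otimes\C),\qquad
f\longmapsto\left[\gamma\mapsto\int_{z_0}^{\gamma z_0}f(z)(Xz+Y)^{k-2}\,dz\right],
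\end{equation}
where $z_0$ is any point of the upper half-plane, is injective and commutes with every $T_n$. See \cite[\S\S8.2--8.3]{Shimura}, or \cite[\S\S6--7]{Wiese}.

A cocycle is determined by the column vector $\vec c=(c(\gamma_1),\ldots,c(\gamma_r))^{t}$. The vectors that arise are the solutions of a system of linear equations with integer coefficients, coming from the relations among the $\gamma_j$. So the $V_k$-valued cocycles form a free $\Z$-module $L_k$ of finite rank, and $L_k\otimes\C$ is the space of all cocycles with values in $V_k\otimes\C$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:finite}]
Consider the monoid rings
$$B=\Z[M_2(\Z)],\qquad B_q=(\Z/q)[M_2(\Z/q)],$$
whose elements are formal linear combinations of matrices. The ring $B_q$ is a quotient of $B$ of order $q^{q^4}$. Every $V_k$ is a $B$-module, and $B$ acts on $V_k/qV_k$ through $B_q$.

Writing an element $\gamma\in\Gamma$ as a word in the generators and applying \eqref{eq:cocycle}, we obtain an identity $c(\gamma)=\sum_j b_j\,c(\gamma_j)$, with $b_j\in B$ independent of $c$ and of $k$. Expand in this way each term on the right of \eqref{eq:hecke}, for $\gamma=\gamma_1,\ldots,\gamma_r$. The result is a matrix $\Theta_n\in M_r(B)$ such that
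$$\overrightarrow{T_nc}=\Theta_n\,\vec c\qquad\text{for all $k\geq2$ and all $c\in L_k$.}$$
Let $\overline\Theta_n$ be its image in $M_r(B_q)$, a ring of order $q^{r^2q^4}$.

We claim that every relation among the $\overline\Theta_n$ also holds among the $a_n(f)$ modulo $q$. Let $F$ be a polynomial over $\Z$ in finitely many noncommuting variables with $F(\overline\Theta_1,\overline\Theta_2,\ldots)=0$, and put $T=F(T_1,T_2,\ldots)$. For $c\in L_k$, the cocycle $Tc$ takes values in $qV_k$ on the generators, and hence on all of $\Gamma$. Thus $T/q$ preserves $L_k$, and its eigenvalues on $L_k\otimes\C$ are algebraic integers. By \eqref{eq:ES}, the space $S_k(\Gamma,\C)$ is a subquotient of $L_k\otimes\C$, compatibly with the $T_n$. So for every eigenform $f$ of weight $k$,
$$F(a_1(f),a_2(f),\ldots)\in q\Zbar_p,$$
as claimed. Therefore $\overline\Theta_n\mapsto(a_n(f))_f$ defines a homomorphism from a subring of $M_r(B_q)$ onto $A_q$.
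\end{proof}

The elements $b_j$ are Fox derivatives \cite{Fox}. Formulas for Hecke operators that are independent of the weight are familiar from the theory of modular symbols of Manin \cite{Manin} and Merel \cite{Merel}, and Rustom \cite{Rustom} has used them to prove explicit congruences in level one.

\begin{proof}[\bf Proof of Corollary~\ref{cor:cong}]
There are finitely many eigenforms of weight one, and their coefficients lie in the ring of integers of a number field \cite[Prop.~2.7]{DelSer}. So $A_p$ remains finite when they are included in its definition. Two iterates of the $p$th power map on this finite ring must coincide, say $x^{p^a}=x^{p^b}$ for all $x$, with $a<b$. The $p$th power map is additive modulo $p$, so $\delta=a_n(f)-a_n(g)$ satisfies
$$\delta^{p^a}\,(1-\delta^{p^b-p^a})\in p\Zbar_p.$$
If $\delta\in\mathfrak p$, the second factor is a unit. We may thus take $\kappa=p^{-a}$.
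\end{proof}

It is well known that $d_k$ grows linearly. We include the verification because of the role played by parity.

\begin{lemma}\label{lem:dim}
We have $d_k\geq k/24-O_N(1)$, where $k$ is even if $N\leq2$.
\end{lemma}

\begin{proof}
The dimension formula \cite[Ch.~3]{DS} gives
$$\dim S_k(\Gamma_1(M))=\frac{k}{24}\left(i(M)+(-1)^ke(M)\right)+O_M(1).$$
Here $i(M)=M^2\prod_{\ell\mid M}(1-\ell^{-2})$, while $e(1)=1$, $e(2)=3$ and $e(M)=0$ for $M>2$. A newform of level $M\mid N$ contributes one dimension at level $N$ for each divisor of $N/M$ \cite[\S5.8]{DS}. M\"obius inversion therefore gives
$$d_k=\frac k{24}\left(u(N)+(-1)^kv(N)\right)+O_N(1),\qquad u=\mu*\mu*i,\quad v=\mu*\mu*e.$$
The functions $u$ and $v$ are multiplicative and integer-valued. One has $u(2)=v(2)=1$, and $u\geq6$ and $|v|\leq5$ at every prime power greater than $2$. Hence $u(N)>|v(N)|$ for $N>2$, and $u(N)=v(N)=1$ for $N\leq2$.
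\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:index}]
Put $q=p^m$ and $\T=\T_k(N)^{\new}$. The normalisation $\twT$ consists of the elements of $\T[1/p]$ whose coordinates all lie in $\Zbar_p$. Hence the ring $\twT/q\twT$, which has order $q^{d_k}$, embeds in $(\Zbar_p/q\Zbar_p)^{d_k}$. Under this embedding, the image $\overline\T$ of $\T$ becomes the subring generated by the vectors $(a_n(f_i))_i$, which is a quotient of $A_q$. By Theorem~\ref{thm:finite},
\begin{equation}\label{eq:count}
[\twT:\T]\ \geq\ [\twT/q\twT:\overline\T]\ =\ q^{d_k}/|\overline\T|\ \geq\ q^{\,d_k-r^2q^4}.
\end{equation}
The index is a power of $p$, so this is the stated inequality. By Lemma~\ref{lem:dim}, the lower limit of $\frac1k\ord_pI_k(N)^{\new}$ is at least $m/24$, and $m$ is arbitrary.
\end{proof}

\section{Symmetric Powers}\label{sec:sym}

So far we have used only that the action of a matrix on $V_k/qV_k$ depends on its class modulo $q$. Theorem~\ref{thm:power} comes from the further fact that this action is given by homogeneous polynomials in the entries.

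\begin{lemma}\label{lem:sym}
Let $q=p^m$ and $k\geq2$. The image $E$ of $B$ in $\End(V_k/qV_k)$ has order at most $q^{4p^3m^3}$.
\end{lemma}

\begin{proof}
The action on $V_k/qV_k$ extends to $M_2(\Z_p)$, and scalar matrices act by scalars. Every element of $M_2(\Z_p)$ is a $\Z_p$-multiple of a matrix $\alpha$ having an entry equal to $1$. So it is enough to bound the $\Z/q$-span of the operators defined by such $\alpha$.

Write the other three entries of $\alpha$ as $s_j+px_j$, with $s_j\in\{0,\ldots,p-1\}$ and $x_j\in\Z_p$. There are $4p^3$ choices for the position of the $1$ and the $s_j$. Having fixed one of them, we expand in powers of the $px_j$, and find that $\alpha$ acts as
$$\sum_{\nu_1,\nu_2,\nu_3\geq0}p^{\nu_1+\nu_2+\nu_3}\,x_1^{\nu_1}x_2^{\nu_2}x_3^{\nu_3}\,C_\nu,$$
with $C_\nu\in\End(V_k)$ independent of the $x_j$. Modulo $q$, only the terms with all $\nu_j<m$ can survive. Thus $E$ lies in a $\Z/q$-module with $4p^3m^3$ generators.
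\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:power}]
For eigenforms of a single weight $k$, the proof of Theorem~\ref{thm:finite} applies unchanged with the quotient $E$ of $B$ in place of $B_q$. So $|\overline\T|\leq|E|^{r^2}$ in \eqref{eq:count}, and Lemma~\ref{lem:sym} gives
$$\ord_pI_k(N)^{\new}\ \geq\ m\,(d_k-4r^2p^3m^3)\qquad\text{for all $m\geq1$.}$$
Put $x=(d_k/(8r^2p^3))^{1/3}$. By Lemma~\ref{lem:dim} we have $x\geq1$ for large $k$. Taking $m=\lfloor x\rfloor\geq x/2$, we obtain
$$\ord_pI_k(N)^{\new}\ \geq\ \frac{x\,d_k}{4}\ =\ \frac{d_k^{4/3}}{8p\,r^{2/3}}.$$
A second application of Lemma~\ref{lem:dim} finishes the proof.
\end{proof}

\end{document}
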